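\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\bg}{\mathfrak b}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\hg}{\mathfrak h}
\newcommand{\qg}{\mathfrak q}
\newcommand{\de}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ie}{\mathrm i}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\title[A short proof of the rigidity of Heisenberg groups]
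{A short proof of the strong $C^*$-rigidity\\ of the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip4pt

\begin{abstract}
We give a short, elementary proof of the theorem of I.~Belti\c t\u a and
D.~Belti\c t\u a that a 1-connected Lie group whose unitary dual is
homeomorphic to that of a Heisenberg group is isomorphic to that group.
The proof uses neither the orbit method nor the representation theory of
semisimple groups.
\end{abstract}

\maketitle

\section{Introduction}

The unitary dual $\widehat G$ of a Lie group $G$, regarded merely as a
topological space, usually does not determine $G$. There are even
uncountable families of non-isomorphic 1-connected nilpotent Lie groups with
homeomorphic duals \cite[\S5]{BB-strong}. The Heisenberg groups are an
exception. Here, for $n\ge1$, the Heisenberg group $H_n$ is the 1-connected
Lie group with Lie algebra $\hg_n=\RR^{2n}\oplus\RR$, where
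$[(x,s),(y,t)]=(0,\omega(x,y))$ for a symplectic form $\omega$ on $\RR^{2n}$.

I.~Belti\c t\u a and D.~Belti\c t\u a showed in \cite{BB-JTA} that $H_n$ is
determined by its dual among exponential Lie groups, and in \cite{BB-RIMS}
that it is determined by its $C^*$-algebra among 1-connected Lie groups.
They then obtained the following common strengthening
\cite[Thm.~1.1]{BB-strong}, which we prove anew.

\begin{theorem}\label{main}
Let $G$ be a 1-connected Lie group and $n\ge1$. If $\widehat G$ is
homeomorphic to $\widehat{H_n}$, then $G$ and $H_n$ are isomorphic Lie groups.
\end{theorem}

Morita equivalent $C^*$-algebras have homeomorphic spectra
\cite[Cor.~3.33]{RW98}, so one deduces, as in \cite{BB-strong}:

\begin{corollary}
A 1-connected Lie group whose $C^*$-algebra is Morita equivalent to
$C^*(H_n)$ is isomorphic to $H_n$.
\end{corollary}

The only earlier proof of Theorem~\ref{main} that we know is the one in
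\cite{BB-strong}. It begins with the structure theory of liminary Lie groups
\cite{MR76,Pu78}, excludes semisimple groups by a theorem of Mili\v ci\'c
\cite{Mi74}, and removes a compact Levi factor by Mackey theory. Solvable
groups are then treated through the Auslander--Kostant--Puk\'anszky
parameterization of the dual, the nilpotency criterion of \cite{BB-RIMS},
and the nilpotent case of the theorem from \cite{BB-JTA}.

None of these results is needed here. Instead of showing that $G$ is
solvable and then nilpotent, we look for a single Heisenberg \emph{quotient}
of $G$. This is enough, because no proper closed subset of $\widehat{H_n}$
is homeomorphic to the dual of a Heisenberg group. With $\gg':=[\gg,\gg]$
and $\gg'':=[\gg',\gg']$, the quotient is found in two steps.
\begin{enumerate}[{Step} 1:]
\item We have $\gg''\ne\gg'$ (Proposition~\ref{step1}). Otherwise a short
estimate on smooth vectors shows that the characters of $G$ correspond to
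those of $H_n$, and twisting one representation by all the characters gives
a continuous injection $\RR^{2n}\to\RR$.
\item The group $G$ has a Heisenberg quotient (Proposition~\ref{step2}).
Indeed, a smallest non-abelian quotient of $\gg/\gg''$ is a Heisenberg
algebra or an algebra of affine maps of the real or complex line, and one
explicit family of representations rules out the affine case.
\end{enumerate}
Three ideas are taken from \cite{BB-strong}: comparing limit sets of
sequences, passing to the metabelian quotient, and letting an inducing
character tend to the trivial one. Other antecedents are discussed in
Remarks~\ref{rem1} and~\ref{rem2}.

Section~\ref{sect:top} lists the standard facts we use and derives three
properties of the space $\widehat{H_n}$. Steps 1 and 2 occupy
Sections~\ref{sect:perfect} and~\ref{sect:quot}, and
Section~\ref{sect:proof} concludes the proof.

\subsection*{General notation and terminology}
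A Lie group is \emph{1-connected} if it is both connected and simply
connected. The Lie algebras of $G,Q,\dots$ are written $\gg,\qg,\dots$.
Representations are unitary and strongly continuous, and we do not
distinguish an irreducible one from its class. A \emph{character} is a
continuous homomorphism into the circle group $\TT$. The \emph{limit set} of
a sequence consists of all the points to which it converges. A \emph{cluster
point} is a point each of whose neighbourhoods contains terms of arbitrarily
large index.

\section{On the topology of unitary duals}\label{sect:top}

Let $G$ be a connected Lie group with a left Haar measure. The sets
$\{\pi\in\widehat G\mid\pi(a)\ne0\}$, for $a\in C^*(G)$, form a base of the
topology of $\widehat G$. We use the following textbook facts.
\begin{enumerate}[{\rm(F1)}]
\item A surjective homomorphism of Lie groups $G\to Q$ identifies
$\widehat Q$ with a closed subspace of $\widehat G$ \cite[3.2.1]{Di64}. If
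this subspace is all of $\widehat G$, then the homomorphism is an
isomorphism, because irreducible representations separate points
\cite[13.6.6]{Di64}. Taking for $Q$ the largest abelian quotient, we see
that the characters form a closed Hausdorff subspace $\Hom(G,\TT)$ of
$\widehat G$, with the topology of locally uniform convergence.
\item For $a\in C^*(G)$, the function $\pi\mapsto\|\pi(a)\|$ is lower
semicontinuous on $\widehat G$, and the set
$\{\pi\mid\|\pi(a)\|\ge\varepsilon\}$ is quasi-compact for each
$\varepsilon>0$ \cite[3.3.2, 3.3.7]{Di64}.
\item Let $\pi_k$ ($k\ge1$) and $\rho$ be representations on one Hilbert
space, with each $\pi_k$ irreducible and $\pi_k(g)\to\rho(g)$ strongly for
all $g\in G$. Then $(\pi_k)$ converges to every $\sigma\in\widehat G$ that
is weakly contained in $\rho$.
\end{enumerate}
For (F3), note that $\pi_k(a)\to\rho(a)$ strongly for all $a\in C^*(G)$, by
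dominated convergence and the density of $L^1(G)$. If $\sigma(a)\ne0$, then
$\rho(a)\ne0$, and so $\pi_k(a)\ne0$ for large $k$.

We also use the classical description of the dual of $H_n$; see \cite{Di60}
and \cite[\S2]{LT11}. As a set,
\[
\widehat{H_n}=\Gamma_1\sqcup\Gamma_2,\qquad
\Gamma_1=\RR^\times:=\RR\setminus\{0\},\qquad \Gamma_2=\RR^{2n}.
\]
A subset $F$ is closed exactly when $F\cap\Gamma_1$ is closed in
$\RR^\times$, $F\cap\Gamma_2$ is closed in $\RR^{2n}$, and
$F\supseteq\Gamma_2$ if $F\cap\Gamma_1$ accumulates at $0\in\RR$. In
particular, points are closed, and $\Gamma_1$ and $\Gamma_2$ carry their
Euclidean topologies. We call $\Gamma_2$ and the two half-lines of
$\Gamma_1$ the \emph{strata} of $\widehat{H_n}$.

\begin{lemma}\label{top}
The space $\widehat{H_n}$ has the following properties.
\begin{enumerate}[{\rm(i)}]
\item\label{top1} A sequence that lies in a stratum and converges to a point
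of that stratum has no other cluster point in $\widehat{H_n}$.
\item\label{top2} A sequence in $\Gamma_1$ that tends to $0\in\RR$ has limit
set $\Gamma_2$. So does every sequence in $\widehat{H_n}$ with more than one
limit.
\item\label{top3} If $m\ge1$ and $\iota\colon\widehat{H_m}\to\widehat{H_n}$
is a homeomorphism onto a closed subset, then $m=n$ and $\iota$ is
surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{top1} The terms of the sequence and its limit form a closed Hausdorff
subset of $\widehat{H_n}$.

\eqref{top2} The map $p\colon\widehat{H_n}\to\RR$ that is the identity on
$\Gamma_1$ and zero on $\Gamma_2$ is continuous. Suppose $x_k\in\Gamma_1$
and $p(x_k)\to0$. Every limit of $(x_k)$ lies in $p^{-1}(0)=\Gamma_2$.
Conversely, a closed set containing a subsequence contains $\Gamma_2$, so
every point of $\Gamma_2$ is a limit.

Now let $(x_k)$ be any sequence with two limits $x\ne y$. Then $p(x)=p(y)$,
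so $x,y\in\Gamma_2$ and $p(x_k)\to0$. Since $\Gamma_2$ is Hausdorff, it
contains no subsequence of $(x_k)$, and the previous case applies.

\eqref{top3} The image of $\iota$ is closed, so the limit set of
$(\iota(1/k))_{k\ge1}$ in $\widehat{H_n}$ is $\iota(\RR^{2m})$. By
\eqref{top2} we get $\iota(\RR^{2m})=\RR^{2n}$, and $m=n$ by invariance of
dimension. Hence $\iota$ maps $\RR^\times$ homeomorphically onto a closed
subset of $\RR^\times$. This subset is also open, since a continuous
injection of an open interval into $\RR$ has open image. It is therefore one
half-line or both, and it is disconnected, so it equals $\RR^\times$.
\end{proof}

\section{Lie groups with perfect derived algebra}\label{sect:perfect}

Step 1 of the Introduction is the following statement.

\begin{proposition}\label{step1}
If $G$ is a connected Lie group and $\widehat G$ is homeomorphic to
$\widehat{H_n}$, then $\gg''\ne\gg'$.
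\end{proposition}

We prove it at the end of this section, using one lemma.

\begin{lemma}\label{key}
Let $G$ be a connected Lie group with $\gg''=\gg'$. If a sequence $(\pi_k)$
in $\widehat G$ converges to a character $\chi$ and has no other cluster
point, then $\pi_k$ is a character for all large $k$.
\end{lemma}

\begin{proof}
Tensoring by $\overline\chi$ is a homeomorphism of $\widehat G$, being
induced by the automorphism $\varphi\mapsto\overline\chi\varphi$ of
$L^1(G)$. So we may assume $\chi=1$. We may also assume $\gg'\ne0$. We first
observe that
\begin{equation}\label{small}
\|\pi_k(\varphi)\|\to0\qquad\text{if $\varphi\in L^1(G)$ and }
\textstyle\int_G\varphi=0.
\end{equation}
Otherwise a subsequence would lie in a set
$\{\pi\mid\|\pi(\varphi)\|\ge\varepsilon\}$ with $\varepsilon>0$. By (F2) it
would have a cluster point in that set, which does not contain $1$.

Next we derive an identity valid in every representation $\pi$ of $G$. For
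$Y\in\gg$ and $\varphi\in C_c^\infty(G)$ put
$(Y\varphi)(g):=\frac{\de}{\de t}\big|_{t=0}\varphi(\exp(-tY)g)$. The range
of $\pi(\varphi)$ consists of smooth vectors, and left invariance of the
Haar measure gives
\begin{equation}\label{garding}
\de\pi(Y)\pi(\varphi)=\pi(Y\varphi),\qquad \textstyle\int_G Y\varphi=0.
\end{equation}
Fix $f\in C_c^\infty(G)$ with $\int_Gf=1$. Replacing $f$ by $(f+f^*)/2$, we
may assume that $f$ is self-adjoint in $L^1(G)$. Let $Y_1,\dots,Y_r$ be a
basis of the ideal $\gg'$, and write $\Ad(g^{-1})Y_j=\sum_l m_{jl}(g)Y_l$.
For a smooth vector $u$ we have
$\de\pi(Y_j)\pi(g)u=\pi(g)\,\de\pi(\Ad(g^{-1})Y_j)u$, and integration
against $f$ yields
\[
\de\pi(Y_j)\pi(f)u=\sum_l\pi(fm_{jl})\,\de\pi(Y_l)u .
\]
Applying $\de\pi(Y_i)$, using \eqref{garding}, and antisymmetrizing in $i$
and $j$, we obtain
\[
\de\pi([Y_i,Y_j])\pi(f)u
=\sum_l\pi\bigl(Y_i(fm_{jl})-Y_j(fm_{il})\bigr)\,\de\pi(Y_l)u .
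\]
By hypothesis the brackets $[Y_i,Y_j]$ span $\gg'$. Taking linear
combinations, we find functions $f_{jl}\in C_c^\infty(G)$, independent of
$\pi$ and $u$, such that
\begin{equation}\label{identity}
\de\pi(Y_j)\pi(f)u=\sum_l\pi(f_{jl})\,\de\pi(Y_l)u
\qquad\text{and}\qquad \textstyle\int_G f_{jl}=0 .
\end{equation}

By the lower semicontinuity in (F2) and by \eqref{small}, for all large $k$
the representation $\pi:=\pi_k$ satisfies
\[
\|\pi(f)\|>\tfrac12\qquad\text{and}\qquad
\max_j\sum_l\|\pi(f_{jl})\|\le\tfrac14 .
\]
Fix such a $k$. The spectral subspace $E$ of the self-adjoint operator
$\pi(f)$ for the set $\{\lambda\in\RR\mid|\lambda|>\frac12\}$ is nonzero.
Each $v\in E$ can be written as $v=\pi(f)u$ with $u\in E$ and
$\|u\|\le2\|v\|$. Hence $E$ consists of smooth vectors, and
\[
M:=\max_j\,\sup\{\|\de\pi(Y_j)v\|\mid v\in E,\ \|v\|\le1\}
\]
is finite by \eqref{garding}. For $v=\pi(f)u$ as above, \eqref{identity}
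gives
\[
\|\de\pi(Y_j)v\|\le\tfrac14M\|u\|\le\tfrac12M\|v\| .
\]
Thus $M\le M/2$, that is, $M=0$.

It follows that $E$ is fixed pointwise by the commutator subgroup $[G,G]$,
which is generated by $\exp\gg'$. The vectors fixed by this normal subgroup
form a closed $G$-invariant subspace. Since $\pi$ is irreducible, it is
trivial on $[G,G]$, and by Schur's lemma it is a character.
\end{proof}

\begin{remark}\label{rem1}
Lemma~\ref{key} was suggested by the theorems of Vershik--Karpushev
\cite{VK82} and Shalom \cite{Sh00} on $1$-cohomology. Together they imply
that, for a connected Lie group without nontrivial characters, the trivial
representation is either isolated or cannot be separated from some other
point of the dual. See \cite{BS81} and \cite{BK88} for related separation
results. A counterpart of the lemma for nilpotent groups was proved by the
orbit method in \cite[\S3]{BB-JTA}, where it serves, as here, to locate the
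characters in the dual.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{step1}]
Assume $\gg''=\gg'$. Identify $\widehat G$ with $\Gamma_1\sqcup\Gamma_2$,
and put $A:=\Hom(G,\TT)$. For each stratum $\Gamma$, the set $A\cap\Gamma$
is closed in $\Gamma$ by (F1), and open in $\Gamma$ by
Lemmas~\ref{top}\eqref{top1} and~\ref{key}. As the strata are connected, $A$
is a nonempty union of strata. Being closed and Hausdorff, $A$ contains
neither half-line, by Lemma~\ref{top}\eqref{top2}. Hence $A=\Gamma_2$.

In particular $G$ is not abelian. So $\gg''=\gg'\ne0$, and $G$ is not
solvable. If $R$ is its radical, then $G/R$ is a nontrivial connected
semisimple group. Its only character is the trivial one, so by (F1) it has
an irreducible representation $\sigma$ with $\dim\sigma>1$, which we regard
as a representation of $G$. The map
\[
\RR^{2n}=A\longrightarrow\widehat G\setminus A=\RR^\times,\qquad
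\chi\mapsto\chi\otimes\sigma,
\]
is continuous by (F3). It is also injective: if $\chi_1\otimes\sigma$ is
equivalent to $\chi_2\otimes\sigma$, then $\chi_1=\chi_2$ on $R$, so
$\chi_1\overline{\chi_2}$ is a character of $G/R$ and hence trivial. This is
absurd, since $\RR^{2n}$ contains a circle and a circle admits no continuous
injection into $\RR$.
\end{proof}

\section{Minimal non-abelian quotients}\label{sect:quot}

We turn to Step 2.

\begin{proposition}\label{step2}
Let $G$ be a 1-connected Lie group with $\gg''\ne\gg'$. If $\widehat G$ is
homeomorphic to $\widehat{H_n}$, then there is a surjective homomorphism of
Lie groups $G\to H_m$ for some $m\ge1$.
\end{proposition}

The proof follows two lemmas. By an \emph{affine group} we mean a semidirect
product $\FF\rtimes B$ with multiplication $(v,a)(w,b)=(v+aw,ab)$, where
$\FF\in\{\RR,\CC\}$ and $B=\exp\bg\subseteq\FF^\times$ for a nonzero real
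subspace $\bg\subseteq\FF$. Thus $B$ is $(0,\infty)$, $\TT$, a logarithmic
spiral, or $\CC^\times$, and in each case it is closed in $\FF^\times$.

\begin{lemma}\label{algebra}
A finite-dimensional real Lie algebra $\gg$ with $\gg''\ne\gg'$ has a
quotient isomorphic either to some $\hg_m$, $m\ge1$, or to the Lie algebra
of an affine group.
\end{lemma}

\begin{proof}
The algebra $\gg/\gg''$ is not abelian. Let $\qg$ be a non-abelian quotient
of it of least dimension. Then $V:=[\qg,\qg]$ is a nonzero abelian ideal,
and by minimality
\begin{equation}\label{minimal}
\text{every nonzero ideal of $\qg$ contains $V$.}
\end{equation}
The operators $\alpha(x):=(\ad x)|_V$, $x\in\qg$, commute because $V$ is
abelian, and they act irreducibly on $V$ by \eqref{minimal}. By Schur's
lemma the unital real algebra they generate is a field
$\FF\in\{\RR,\CC\}$, and $\dim_\FF V=1$.

If $\alpha=0$, then $V$ is a central line, and by \eqref{minimal} it is the
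whole centre. The bracket therefore induces a nondegenerate alternating form
on $\qg/V$ with values in $V\simeq\RR$, so $\qg$ is a Heisenberg algebra.

Otherwise choose $x\in\qg$ with $\alpha(x)\ne0$. The map $\ad x$ sends $\qg$
into $V$ and is bijective on $V$. Its kernel $\bg$ is thus a subalgebra with
$\qg=V\oplus\bg$, and $[\bg,\bg]\subseteq\bg\cap V=0$. The subspace
$\bg\cap\Ker\alpha$ is central, hence zero by \eqref{minimal}. So $\alpha$
identifies $\bg$ with a nonzero real subspace of $\FF$, and
$\qg\simeq\FF\rtimes\bg$.
\end{proof}

\begin{lemma}\label{affine}
The dual of an affine group $Q=\FF\rtimes B$ is not homeomorphic to a closed
subset of $\widehat{H_n}$.
\end{lemma}

\begin{proof}
For $\xi\in\FF$ define a representation $\pi_\xi$ of $Q$ on $L^2(B)$ by
\[
(\pi_\xi(v,a)\psi)(b):=\ee^{\ie\operatorname{Re}(\xi b^{-1}v)}\,\psi(a^{-1}b).
\]
If $\xi\ne0$, then $\pi_\xi$ is irreducible. Indeed, $b\mapsto\xi b^{-1}$
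embeds $B$ in $\FF$, so the operators $\pi_\xi(v,1)$ generate the maximal
abelian von Neumann algebra $L^\infty(B)$. An operator commuting with
$\pi_\xi$ is therefore multiplication by a translation invariant function,
that is, a scalar.

As $\xi\to0$ we have $\pi_\xi(v,a)\to\pi_0(v,a)$ strongly. Here $\pi_0$ is
the regular representation of the abelian quotient $B$, which weakly
contains all characters of $B$. By (F3),
\begin{equation}\label{limits}
\text{if $0\ne\xi_k\to0$, then the limit set of $(\pi_{\xi_k})$ contains
$\widehat B$.}
\end{equation}

Suppose $B\ne\TT$, and choose $c\in B$ with $|c|<1$. Translation by $c$ on
$L^2(B)$ intertwines $\pi_\xi$ and $\pi_{c\xi}$, so the sequence
$(\pi_{c^k})$ is constant in $\widehat Q$. By \eqref{limits}, the closure of
the infinite-dimensional representation $\pi_1$ contains the trivial
representation. But all points of $\widehat{H_n}$ are closed.

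Suppose $B=\TT$, and let $\sigma$ be a limit of $(\pi_{1/k})$. For $v\in\CC$
we have $\|\pi_{1/k}(v,1)-I\|\le|v|/k$. Given $\varphi\in L^1(Q)$, we apply
the lower semicontinuity in (F2) to $\delta_{(v,1)}*\varphi-\varphi$ and
obtain
\[
\|(\sigma(v,1)-I)\sigma(\varphi)\|
\le\liminf_{k\to\infty}\|(\pi_{1/k}(v,1)-I)\pi_{1/k}(\varphi)\|=0 .
\]
Hence $\sigma$ is trivial on $\CC$. In view of \eqref{limits}, the limit set
of $(\pi_{1/k})$ is exactly $\widehat\TT$, which is countably infinite. By
Lemma~\ref{top}\eqref{top2}, no sequence in a closed subset of
$\widehat{H_n}$ has such a limit set.
\end{proof}

\begin{remark}\label{rem2}
No novelty is claimed for these two lemmas. Lemma~\ref{algebra} is a Lie
algebra analogue of Newman's description of the metabelian groups all of
whose proper quotients are abelian \cite{Ne60}; compare also the splitting
result in \cite[\S2]{BB-RIMS}. The non-closed points in the dual of the
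$ax+b$ group and the limit set for the motion group of the plane are
classical \cite{Fe62}, and the latter also appears in \cite[\S6]{BB-strong}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{step2}]
By Lemma~\ref{algebra}, $\gg$ maps onto the Lie algebra of a group $Q$ that
is either a Heisenberg group or an affine group. Since $G$ is 1-connected
and $Q$ is connected, this map integrates to a surjective homomorphism
$G\to Q$. By (F1), $\widehat Q$ is homeomorphic to a closed subset of
$\widehat{H_n}$, so Lemma~\ref{affine} shows that $Q$ is not affine.
\end{proof}

\section{Proof of the main theorem and a question}\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{step1} and~\ref{step2} there is a surjective
homomorphism $q\colon G\to H_m$ with $m\ge1$. By (F1) it embeds
$\widehat{H_m}$ as a closed subset of $\widehat G\simeq\widehat{H_n}$.
Lemma~\ref{top}\eqref{top3} shows that $m=n$ and that this subset is all of
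$\widehat G$. By (F1) again, $q$ is an isomorphism.
\end{proof}

Simple connectedness was used only once, to integrate a homomorphism of Lie
algebras in the proof of Proposition~\ref{step2}. This suggests a question
that we do not settle here.

\begin{problem}
Is every connected Lie group whose unitary dual is homeomorphic to
$\widehat{H_n}$ isomorphic to $H_n$?
\end{problem}

\end{document}
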